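# A bottleneck proof of the Chhita–Duits theorems on the domino shuffle and matrix refactorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhita and Duits showed that, for arbitrary weights on the Aztec diamond, the domino shuffle is a matrix refactorization and that this refactorization computes the correlation kernel. Their proof of the kernel formula uses two triangular factorizations, an approximate inverse of Widom type, and a limit in the number of paths. We replace this argument by a dimension count: the $n+p$ paths pass through a bottleneck of $n+p$ vertices. The formula is then exact before any limit is taken, and a finite version of it holds with no decay assumption. We also give short proofs of the shuffle–refactorization equivalence and of the relation with the Kasteleyn matrix.

## 1. Introduction

### Known results

The main result of Chhita and Duits [CD] has three parts.

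1. The domino shuffle and the refactorization of transition matrices act identically on face weights [CD, Corollary 5.5].
2. Iterated refactorization gives a decomposition $G=LU$ of a doubly infinite matrix. The Eynard–Mehta kernel $K_p$ of $n+p$ paths involves the inverse of a finite section of $G$. Under a decay assumption, $\lim_{p\to\infty}K_p$ is given by a formula in $L^{-1}$ and $U^{-1}$ [CD, Theorem 6.9].
3. Up to phases, the path matrix is a Schur complement of the Kasteleyn matrix, so its inverse gives the inverse Kasteleyn matrix [CD, Theorems 4.1 and 4.3].

The difficulty lies in the second part, because a finite section of $LU$ is not the product of the sections. To handle this, [CD] introduces a reverse dynamics and a second, UL, decomposition. Following Widom [Wi], it builds an approximate inverse from $3\times3$ block decompositions of the four triangular factors. It then estimates the error and lets $p\to\infty$. I know of no other proof of this theorem for general weights.

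For periodic weights, the kernel formula is due to Berggren and Duits [BD]. Kuijlaars and Piorkowski [KP] rederived it for the periodic Aztec diamond under milder assumptions, using matrix orthogonal polynomials and a Riemann–Hilbert problem. Boutillier and de Tilière [BT] gave a different formula for the inverse Kasteleyn matrix with arbitrary weights, in terms of theta functions.

### What is new

We prove all three parts, as Theorems 1, 2 and 3. The main novelty is the proof of the second part by a dimension count (Lemma A). It uses no reverse dynamics, UL decomposition, approximate inverse or limit. It also gives two strengthenings.

- The formula for $\lim K_p$ in [CD] equals $K_p$ exactly, for every $p\ge1$.
- For arbitrary weights, one can set certain weights to zero without changing the kernel on the diamond. The finite section of $LU$ is then the product of the sections, and the formula involves only finite sums.

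The short proofs of Theorems 1 and 3 use known ideas. Identity (2) below is a form of the whirl–curl relation of Lam and Pylyavskyy [LP], used in [BD, CD]. The shuffle on edge weights is Propp's [Pr], and Duits and Van Peski [DV] use it in the present gauge. Kuperberg [Ku] observed that pivoting turns a Kasteleyn matrix into a path matrix. It is also well known that the additional paths do not affect the tiling measure [Jo, BD]. Lemma A is a linear-algebra counterpart of that fact.

The only outside result used is the **Lindström–Gessel–Viennot (LGV) lemma** [Li, GV]. Consider a weighted acyclic directed graph with $N$ ordered sources, $N$ ordered sinks and finitely many paths between them. Suppose that every vertex-disjoint family of $N$ paths joins the sources to the sinks in order. Then the determinant of the matrix of path weights is the total weight of those families. We use this only to show that determinants are positive. In each use, the ordering hypothesis follows from planarity.

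## 2. The shuffle is the refactorization

Let $a_{i,j}\ge0$ and $b_{i,j}>0$ for $i,j\in\mathbb Z$. In [CD] all weights are positive, and we assume this whenever we speak of face weights. Put
$$
d_{i,j}=a_{i,j}+b_{i,j},\qquad \alpha_{i,j}=a_{i,j}/d_{i,j},\qquad \beta_{i,j}=b_{i,j}/d_{i,j}.
$$

### Refactorization

Matrices are indexed by $\mathbb Z$, and a sequence such as $a_i=(a_{i,j})_j$ is identified with a diagonal matrix. Products of lower triangular matrices involve only finite sums. Such a matrix with nonzero diagonal entries has a unique lower triangular inverse. The same holds for upper triangular matrices, and these are the inverses we use.

Let $S$ be the shift matrix, with $S(j+1,j)=1$, and let $S^{-1}$ be its transpose. The transition matrices are
$$
M_{2i}=P_i=a_i+b_iS,\qquad M_{2i+1}=\Psi=I+S+S^2+\cdots .
$$
The refactorization map of [CD] is
$$
\hat a_{i,j}=\alpha_{i,j}\,d_{i+1,j},\qquad \hat b_{i,j+1}=\beta_{i,j}\,d_{i+1,j}. \tag{1}
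$$
Thus $P_i=d_i(\alpha_i+\beta_iS)$ and $\hat P_i=(\alpha_i+S\beta_i)d_{i+1}$. Since $\alpha_i+\beta_i=I$ and $S\Psi=\Psi S=\Psi-I$,
$$
(\alpha_i+\beta_iS)\Psi=\Psi-\beta_i=\Psi(\alpha_i+S\beta_i),
\qquad\text{so}\qquad
P_i\Psi=d_i\Psi\hat P_i\,d_{i+1}^{-1}. \tag{2}
$$

### The shuffle

The square grid has black vertices $\bullet_{i,j}=(2i,2j+1)$ and white vertices $\circ_{i,j}=(2i+1,2j+2)$. The vertex $\bullet_{i,j}$ is joined to
$$
\circ_{i,j},\quad \circ_{i,j-1},\quad \circ_{i-1,j-1},\quad \circ_{i-1,j}
\qquad\text{with weights}\qquad a_{i,j},\quad b_{i,j},\quad 1,\quad 1. \tag{3}
$$
The face weights are the alternating products of edge weights around faces:
$$
F_{2i,j}=a_{i,j}/b_{i,j},\qquad F_{2i+1,j}=b_{i+1,j+1}/a_{i+1,j}.
$$
A *gauge transformation* multiplies all edge weights at a vertex by a positive number. It preserves face weights. Every positive weighting is gauge equivalent to one of the form (3), because the edges required to have weight $1$ form a forest.

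The *even faces* are those centred at the points $(2i+1,2j+1)$. Each edge lies on exactly one of them. The domino shuffle applies the square move to all even faces, contracts the two-valent vertices, and translates. Explicitly:

- On an even face with consecutive edge weights $w_1,w_2,w_3,w_4$, each weight is replaced by the opposite weight divided by $w_1w_3+w_2w_4$.
- The colours are exchanged and the grid is translated by $(-1,1)$.

A gauge factor $\lambda$ before the shuffle becomes a gauge factor $1/\lambda$ after it. So the shuffle acts on gauge classes.

**Theorem 1.** *Up to gauge, the shuffle sends the weights $(a,b)$ to $(\hat a,\hat b)$. In particular, the shuffle and the refactorization define the same evolution of face weights.*

*Proof.* Apply the first step of the shuffle, and then multiply the edge weights at each point $(2i,2j+1)$ by $d_{i,j}$. The face centred at $(2i+1,2j+1)$ receives the factor $d_{i,j}$ at its west corner and $d_{i+1,j}$ at its east corner. Its weights are as follows.

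| | NW | SW | SE | NE |
|---|---|---|---|---|
| initially | $a_{i,j}$ | $b_{i,j}$ | $1$ | $1$ |
| after the square move | $1/d_{i,j}$ | $1/d_{i,j}$ | $\alpha_{i,j}$ | $\beta_{i,j}$ |
| after the gauge change | $1$ | $1$ | $\hat a_{i,j}$ | $\hat b_{i,j+1}$ |

The translation takes the SE edge to $\bullet_{i,j}\circ_{i,j}$ and the NE edge to $\bullet_{i,j+1}\circ_{i,j}$. The result is (3) with hats. ∎

The explicit rule in [CD] can be read off from (1):
$$
\hat F_{2i+1,j}=\frac1{F_{2i+2,j}},\qquad
\hat F_{2i,j}=F_{2i+1,j-1}\,\frac{\alpha_{i,j}\,\alpha_{i+1,j-1}}{\beta_{i,j-1}\,\beta_{i+1,j}},
$$
where $1/\alpha_{i,j}=1+1/F_{2i,j}$ and $1/\beta_{i,j}=1+F_{2i,j}$.

## 3. The correlation kernel

### The kernel

Fix $n\ge1$ and $p\ge0$. For $0\le m\le 2n$ put
$$
H_m=M_0\cdots M_{m-1},\qquad G_m=M_m\cdots M_{2n-1}S^{-n},\qquad G=G_0,
$$
where empty products equal $I$. Let $J=\{-p,\dots,n-1\}$, and write $X_J$ for the restriction of a matrix $X$ to $J\times J$.

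Consider the planar network whose edges, for $0\le i<n$ and $j\in\mathbb Z$, are

- $(2i,j)\to(2i+1,j)$, of weight $a_{i,j}$;
- $(2i,j)\to(2i+1,j-1)$, of weight $b_{i,j}$;
- $(2i+1,j)\to(2i+2,j)$ and $(2i+2,j)\to(2i+2,j-1)$, of weight $1$.

The entry $G(v,u)$ is the total weight of paths from $(0,v)$ to $(2n,u-n)$. The paths that start at $(0,v)$, $v\in J$, and use no $a$-edge and no vertical edge are disjoint. They end at $(2n,v-n)$ and have positive weight. Hence $\det G_J>0$ by the LGV lemma.

The LGV matrix $W$ of [CD] is $G_J$ reindexed: $W_{rs}=G(n-r,n-s)$ for $1\le r,s\le n+p$. The Eynard–Mehta kernel [EM] of the $n+p$ non-intersecting paths is
$$
K_p(m,x;m',y)=-E+\sum_{u,v\in J}G_m(x,u)\,(G_J)^{-1}(u,v)\,H_{m'}(v,y), \tag{4}
$$
where $E=\mathbf 1_{m<m'}\,(M_m\cdots M_{m'-1})(x,y)$.

### The factors $L$ and $U$

Apply (1) to the columns $0,\dots,n-1$, with the convention $d_n=I$. Then (2) telescopes to
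$$
P_0\Psi\cdots P_{n-1}\Psi=d_0\Psi\,\bigl(\hat P_0\Psi\cdots\hat P_{n-2}\Psi\bigr)\,\hat P_{n-1}.
$$
Repeat this on the bracket, which has one column fewer, and continue until the bracket is empty. Write a superscript $(k)$ for quantities after $k$ rounds, and put $Q_i=P_i^{(n-i)}$. We obtain $G=LU$, where
$$
L=d_0^{(0)}\Psi\,d_0^{(1)}\Psi\cdots d_0^{(n-1)}\Psi,\qquad
U=Q_0\cdots Q_{n-1}S^{-n}=\prod_{i=0}^{n-1}S^{i}\,(Q_iS^{-1})\,S^{-i}. \tag{5}
$$
Each $Q_iS^{-1}$ is upper bidiagonal. So $L$ is lower triangular, $U$ is upper triangular and banded, and both have positive diagonal entries. These are the factors used in [CD].

### Statement

The decay assumption [CD, Assumption 6.5] is that there are constants $\delta_1,\delta_2,R>0$ and $0<\rho<1$ such that, for all $0\le i<n$, $j\in\mathbb Z$ and $k\ge1$,
$$
\delta_1\le a_{i,j}+b_{i,j}\le\delta_2,\qquad \prod_{t=j}^{j+k-1}\frac{a_{i,t}}{b_{i,t}}\le R\rho^k. \tag{6}
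$$

**Theorem 2.** *Let $0\le m,m'\le2n$ and $x,y\ge-p$.*

**(a)** *Under assumption (6),*
$$
K_p(m,x;m',y)=-E+\sum_{k=y}^{n-1}(G_mU^{-1})(x,k)\,(L^{-1}H_{m'})(k,y). \tag{7}
$$

**(b)** *For arbitrary weights, $K_p(m,x;m',y)$ is unchanged if $p$ is increased, or if the weights $a_{i,j},b_{i,j}$ with $j<-p$ are altered.*

**(c)** *If $a_{i,j}=0$ for all $j<-p$, then $G_J=L_JU_J$, and (7) holds with finite sums only and without assumption (6). By (b), this case computes the kernel for arbitrary weights.*

Terms with $k<y$ can be added to (7), since $L^{-1}H_{m'}$ is lower triangular. With $k=n-\ell$, the right side is then the expression that [CD, Theorem 6.9] gives for $\lim_{p\to\infty}K_p$ when $x,y\ge-1$. So part (a) contains that theorem.

### The bottleneck

A path that starts at height at least $-p$ and ends at negative height has two options. It ends at one of the $p$ heights $-p,\dots,-1$, or it visits one of the $n$ vertices $(2i,-p-1)$ with $1\le i\le n$. This bounds a rank by $n+p$, and the invertible matrix $G_J$ already attains the bound. The following lemma makes this precise.

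**Lemma A.** *For $0\le m\le2n$ and $x\ge-p$, there are numbers $\gamma(v)$, $v\in J$, such that*
$$
G_m(x,u)=\sum_{v\in J}\gamma(v)\,G(v,u)\qquad\text{for all }u\le n-1. \tag{8}
$$
*They depend only on the weights with $j\ge-p$.*

*Proof.* Let $r_m(x)$ be the truncated row $(G_m(x,u))_{u\le n-1}$. Since $G_{2n}=S^{-n}$, we have $r_{2n}(x)=0$ for $x\ge0$. The identities $G_{2i}=P_iG_{2i+1}$ and $(I-S)G_{2i+1}=G_{2i+2}$ give
$$
\begin{aligned}
r_{2i}(x)&=a_{i,x}\,r_{2i+1}(x)+b_{i,x}\,r_{2i+1}(x-1),\\
r_{2i+1}(x)&=r_{2i+2}(x)+r_{2i+1}(x-1).
\end{aligned}
$$
Apply these rules repeatedly, stopping at column $2n$ or at height $-p-1$. This writes every $r_m(x)$ with $x\ge-p$ as a linear combination of the $n+p$ vectors
$$
r_{2n}(-1),\dots,r_{2n}(-p),\qquad r_1(-p-1),\ r_3(-p-1),\dots,r_{2n-1}(-p-1).
$$
The coefficients involve only weights with $j\ge-p$.

In particular this applies to the $n+p$ vectors $r_0(v)$, $v\in J$. They are linearly independent because $G_J$ is invertible. So their square coefficient matrix is invertible. Inverting it expresses the displayed vectors, and hence $r_m(x)$, in terms of the $r_0(v)$. ∎

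### Convergence

The entries of $G_mU^{-1}$ in (7) are infinite series. Assumption (6) is used only to make them converge.

**Lemma B.** *Under assumption (6), $GU^{-1}=L$, with absolutely convergent series.*

*Proof.* We first check that refactorization preserves (6), by a telescoping argument as in [CD]. The case $k=1$ of (6) shows that $b$ is bounded away from $0$ and $\infty$. By (1), so is $\hat b$, and $\hat a$ is bounded. Also $\hat a_{i,t}/\hat b_{i,t+1}=a_{i,t}/b_{i,t}$, so the product in (6) is multiplied only by the bounded factor $\hat b_{i,j+k}/\hat b_{i,j}$. Thus (6) holds in all $n$ rounds, with the same $\rho$.

It follows from (5) that $U$ has bounded entries and that $L(v,t)=O((1+v-t)^{n-1})$ for $t\le v$. If $Q_i=a+bS$, then the inverse of $Q_iS^{-1}=b+aS^{-1}$ has $(j,j+k)$ entry
$$
\frac{(-1)^k}{b_{j+k}}\prod_{t=j}^{j+k-1}\frac{a_t}{b_t}=O(\rho^k).
$$
Multiplying $n$ such matrices gives $U^{-1}(j,j+k)=O((1+k)^{n-1}\rho^k)$.

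As $U$ is banded, the double series $\sum_{t,u}L(v,t)U(t,u)U^{-1}(u,k)$ therefore converges absolutely. Summing it in the two possible orders gives $(GU^{-1})(v,k)=L(v,k)$. ∎

### Proof of Theorem 2

Substituting (8) into (4) cancels the inverse of $G_J$:
$$
K_p(m,x;m',y)=-E+\sum_{v\in J}\gamma(v)\,H_{m'}(v,y). \tag{9}
$$

**(a)** For $k\le n-1$, column $k$ of $U^{-1}$ is supported in the rows $u\le n-1$. So (8) and Lemma B give
$$
(G_mU^{-1})(x,k)=\sum_{v\in J}\gamma(v)\,L(v,k),
$$
with absolute convergence on the left. For $v\le n-1$, lower triangularity gives
$$
\sum_{k=y}^{n-1}L(v,k)\,(L^{-1}H_{m'})(k,y)=H_{m'}(v,y).
$$
Hence the right sides of (7) and (9) agree. This completes the proof of the Chhita–Duits formula.

**(b)** If $p$ is increased, (8) remains true with $\gamma$ extended by zeros, so (9) is unchanged. By Lemma A, $\gamma$ involves no weight with $j<-p$. Neither do $E$ and $H_{m'}(v,y)$, because $y\ge-p$ and the transition matrices are lower triangular.

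**(c)** By (1), refactorization preserves the condition that $a_{i,j}=0$ for $j<-p$. So for $t<-p$, row $t$ of $Q_0\cdots Q_{n-1}$ is supported in column $t-n$. Thus row $t$ of $U$, and hence of $U^{-1}$, is supported on the diagonal.

For $u,v\in J$, only indices $t\in J$ therefore contribute to $G(v,u)=\sum_{t\le v}L(v,t)U(t,u)$. This says that $G_J=L_JU_J$. Restriction to an interval commutes with inversion of a triangular matrix, so
$$
(G_J)^{-1}=(U^{-1})_J\,(L^{-1})_J.
$$
Inserting this in (4) gives (7), since $U^{-1}(u,k)=0$ for $u<-p\le k$ and $H_{m'}(v,y)=0$ for $v<-p$. ∎

Taking $m=2n$ and $m'=0$ in (a) gives all but $n$ rows of the inverse LGV matrix exactly:
$$
(W^{-1})_{sr}=\sum_{k=n-r}^{n-1}U^{-1}(n-s,k)\,L^{-1}(k,n-r),\qquad 1\le s\le p,\quad 1\le r\le n+p.
$$
In [CD, Proposition 6.2] this expression appears as an approximation.

## 4. The Kasteleyn matrix

Let $\Gamma$ be one of the following induced subgraphs of the grid (3).

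- The *Aztec diamond* has vertices $\bullet_{i,j}$ for $0\le i\le n$, $0\le j<n$, and $\circ_{i,j}$ for $0\le i<n$, $-1\le j<n$.
- The *tower* has white vertices $\circ_{i,j}$ for $0\le i<n$, $-n-p\le j<n$. Its black vertices are $\bullet_{0,j}$ for $-p\le j<n$, then $\bullet_{i,j}$ for $0<i<n$, $-n-p\le j<n$, and $\bullet_{n,j}$ for $0\le j<n$.

Write $\iota=\sqrt{-1}$. The Kasteleyn matrix $\mathcal K$ has black rows and white columns. Its entries on the four edges in (3) are $a_{i,j},\ \iota b_{i,j},\ 1,\ \iota$.

Call the edges $\circ_{i-1,j}\bullet_{i,j}$ *links*. They form a perfect matching of the grid. A vertex of $\Gamma$ whose link is not in $\Gamma$ is a *source* if it is black and a *sink* if it is white.

- In the diamond, the sources are $\bullet_{0,r-1}$ and the sinks are $\circ_{s-1,-1}$, for $1\le r,s\le n$.
- In the tower, the sources are $\bullet_{0,n-r}$ and the sinks are $\circ_{n-1,-s}$, for $1\le r,s\le n+p$.

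Orient links from white to black, and all other edges from black to white. After links are contracted, directed paths have steps $(1,0)$, $(1,-1)$, $(0,-1)$ in the black indices, with weights $a,b,1$. These are the DR paths of $\Gamma$. In particular the orientation is acyclic. Let $W_\Gamma(r,s)$ be the total weight of paths from source $r$ to sink $s$.

List the sources and sinks first, and write
$$
\mathcal K=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
$$
Put $\theta(\bullet_{i,j})=\theta(\circ_{i,j})=\iota^{\,i-j}$.

**Theorem 3.** *We have $|\det D|=1$, and $\widetilde W=A-BD^{-1}C$ satisfies*
$$
\widetilde W(\bullet,\circ)=\theta(\bullet)^{-1}\,W_\Gamma(\bullet,\circ)\,\theta(\circ) \tag{10}
$$
*for each source $\bullet$ and sink $\circ$. Moreover $|\det\mathcal K|=|\det\widetilde W|=\det W_\Gamma>0$, and*
$$
\mathcal K^{-1}=\begin{pmatrix}\widetilde W^{-1}&-\widetilde W^{-1}BD^{-1}\\ -D^{-1}C\widetilde W^{-1}&D^{-1}+D^{-1}C\widetilde W^{-1}BD^{-1}\end{pmatrix}.
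$$
*For the tower, the matrix $W$ of Section 3 is given by $W_{rs}=\sum_{t\le s}W_\Gamma(r,t)$.*

*Proof.* Multiply each row $\bullet$ of $\mathcal K$ by $\theta(\bullet)$ and divide each column $\circ$ by $\theta(\circ)$. The four entries become $a_{i,j},\ b_{i,j},\ 1,\ -1$. Index the vertices other than sources and sinks by their links. The rescaled matrix is then
$$
\begin{pmatrix}A'&B'\\ C'&T-I\end{pmatrix},
$$
where $A',B',C',T$ record the weights of the black-to-white edges. By acyclicity $T$ is nilpotent. So $|\det D|=1$, and the rescaled Schur complement is
$$
A'+B'(I-T)^{-1}C'=A'+\sum_{k\ge0}B'T^kC'=W_\Gamma .
$$
Indeed, $A'$ counts the paths that use no link, and $B'T^kC'$ counts those that use $k+1$ links. This proves (10).

The paths that use only $b$-edges and links are disjoint and join source $r$ to sink $r$. So $\det W_\Gamma>0$ by the LGV lemma. The determinant identities and the formula for $\mathcal K^{-1}$ now follow by block elimination.

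In the tower, the paths from source $r$ that enter the last white column at $\circ_{n-1,y}$ have total weight $H_{2n-1}(n-r,y)$. If $y<0$ they stop there. Otherwise they are forced down to $\circ_{n-1,-1}$ along edges of weight $1$. Hence
$$
\sum_{t\le s}W_\Gamma(r,t)=\sum_{y\ge-s}H_{2n-1}(n-r,y)=(H_{2n-1}\Psi)(n-r,-s)=W_{rs}.\qquad∎
$$

## 5. Conventions in the comparison with [CD]

1. In [CD] the term $E$ is printed as $\mathbf 1_{m>m'}(M_{m'+1}\cdots M_m)(x,y)$. We use the standard form that matches the double sum in (4). The same term occurs on both sides of (7), so Theorem 2(a) holds with either choice.
2. Assumption (6) concerns the $n$ columns that occur in $G$. They are numbered $1,\dots,n$ in [CD, Assumption 6.5] and $0,\dots,n-1$ in the definition of the matrix product there.
3. Our DR paths use only steps that come from edges of $\Gamma$, as the entrywise identity (10) requires. The matrix $W$ also counts vertical steps between sinks, which no disjoint family can use. So $W$ and $W_\Gamma$, which [CD] identifies, differ by the constant unitriangular factor in the last statement of Theorem 3. Inverting one is equivalent to inverting the other.
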